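\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bx}{\boxtimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ty}[3]{\binom{#1}{#2\;#3}}

\begin{document}

\begin{center}
{\Large\bf Nuclear democracy theorems without rationality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
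\end{center}

\noindent{\bf Abstract.} We prove the nuclear democracy theorem for every simple unitary vertex operator algebra, rational or not: a primary field between two irreducible unitary modules, one of which is $C_1$-cofinite, extends to an intertwining operator. For an arbitrary vertex operator algebra we give a version involving several weight spaces. Their number is optimal for simple self-contragredient $\N$-graded $C_2$-cofinite algebras.

\section{Introduction}

In conformal field theory a fusion channel is specified by a primary field, which is attached only to the lowest weight vectors of a module. In vertex operator algebra theory it is specified by an intertwining operator [FHL], which is attached to all vectors. A nuclear democracy theorem asserts that the two descriptions agree. Tsuchiya and Kanie [TK] proved this for the integrable modules of affine $sl_2$, and Li [L1] proved it for all rational vertex operator algebras.

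We first recall the statement. Let $V$ be a vertex operator algebra and let $W_1=\bigoplus_{k\in\N}W_1(k)$ be an irreducible $V$-module with lowest weight space $W_1(0)$. A {\em primary field of type $W_1$} from a module $W_2$ to a module $W_3$ is a linear map $\Phi(\cdot,x):W_1(0)\to\Hom(W_2,W_3)\{x\}$ satisfying the lower truncation condition, the formula $[L(-1),\Phi(u,x)]=\frac{d}{dx}\Phi(u,x)$, and
\begin{multline}\label{primary}
(x_1-x_2)^{\wt a-1}Y(a,x_1)\Phi(u,x_2)-(-x_2+x_1)^{\wt a-1}\Phi(u,x_2)Y(a,x_1)\\
=x_1^{-1}\delta(x_2/x_1)\Phi(a_{\wt a-1}u,x_2)
\end{multline}
for homogeneous $a\in V$. Li's theorem says that if $V$ is rational, then $\Phi$ extends uniquely to an intertwining operator of type $\ty{W_3}{W_1}{W_2}$.

For general $V$, Li's argument extends $\Phi$ only to the generalized Verma module over $W_1(0)$. The question is whether the fields attached to its null vectors vanish. Later work describes intertwining operators by bimodules for Zhu algebras ([L2], [HY]), and constructs representing modules in the logarithmic and weak settings ([Mil], [GY]). To our knowledge, the vanishing has been available only when the generalized Verma module is irreducible, or when the relevant fusion product has been determined by other means. Our main result proves it for a large class of irrational algebras.

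\begin{thm}\label{main}
Let $V$ be a simple unitary vertex operator algebra. Let $W_2$ and $W_3$ be irreducible unitary $V$-modules, at least one of which is $C_1$-cofinite, and let $W_1$ be any irreducible $V$-module. Then every primary field of type $W_1$ from $W_2$ to $W_3$ extends uniquely to an intertwining operator of type $\ty{W_3}{W_1}{W_2}$. If there is a nonzero such field, then $W_1$ is unitary.
\end{thm}

No rationality, $C_2$-cofiniteness or finite generation is required of $V$. The generalized Verma module over $W_1(0)$ may be reducible, as happens for the Virasoro algebra $L(1,0)$. The appendix shows that neither the cofiniteness nor the unitarity of the modules can be omitted.

The proof also shows that the tensor product of two unitary $C_1$-cofinite modules is unitary (Corollary \ref{tensor}). Positivity of fusion products was studied by Gui [G] and Tener [T], and was recently proved for all strongly rational unitary algebras [O]. By [DRXZ] these are exactly the simple unitary algebras which are $C_2$-cofinite. We do not use these results.

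Without unitarity one has to prescribe the field on more weight spaces. A {\em field of level $n$} is defined on $W_1(0)\oplus\cdots\oplus W_1(n)$ and satisfies the analogue of (\ref{primary}); see Definition \ref{level}. Let $h$ be the lowest weight of $W_1$. Define $d(W_1)$ to be the least $n\in\N$, or $\infty$ if there is none, with the following property: every exact sequence $0\to X\to E\to W_1\to0$ of weak modules splits, provided that $L(0)$ is diagonalizable on $E$ and the weights of $X$ lie in $h+n+1+\N$.

\begin{thm}\label{optimal}
Let $V$ be any vertex operator algebra and $W_1$ an irreducible $V$-module.

(a) If $n\ge d(W_1)$, then every field of level $n$ and type $W_1$ between two $V$-modules extends uniquely to an intertwining operator.

(b) Let $V$ be simple, $\N$-graded, self-contragredient and $C_2$-cofinite. Then $d(W_1)<\infty$, and for each $n<d(W_1)$ there is a field of level $n$ and type $W_1$ between two irreducible modules which does not extend.
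\end{thm}

For rational $V$ we have $d(W_1)=0$, so (a) contains Li's theorem. Its proof follows his method, while (b) rests on theorems of McRae [Mc2] and of Gainutdinov and Runkel [GR].

Theorem \ref{main} needs a different idea, since $d(W_1)$ can be positive. We show that the fields generated by $\Phi$ form a unitary module. The inner product is the vacuum channel of the product of one field with the adjoint of another, in the spirit of the transport forms of [G] and [T]. We recover it as a limit of Hilbert space inner products when the insertion point approaches the unit circle. Three applications of the Cauchy--Schwarz inequality show that no channel is more singular than the vacuum, that no other channel is equally singular, and that a field with zero vacuum channel vanishes.

Section 2 collects known results. In Section 3 we prove Theorem \ref{optimal}. In Section 4 we study duality and the Hom functor for $C_1$-cofinite modules, and in Section 5 we prove Theorem \ref{main}.

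\section{Preliminaries}

We follow the terminology of [FHL], [L1] and [HLZ]. A {\em generalized module} is a weak module $M=\bigoplus_\lambda M_{[\lambda]}$ which is the sum of the generalized eigenspaces of $L(0)$. We write $\pi_\lambda$ for the projections. It is {\em grading-restricted} if each $M_{[\lambda]}$ is finite-dimensional and $M_{[\lambda-n]}=0$ for large $n\in\N$. It is a {\em module} if moreover $L(0)$ is diagonalizable. The contragredient is denoted by $M'$. In any weak module, the submodule generated by a vector $w$ is spanned by the vectors $a_nw$ [LL, Proposition 4.5.6]. For a Laurent series $g(y)$ we put $a(g)=\Res_yg(y)Y(a,y)$.

Intertwining operators are allowed to be logarithmic. No logarithms occur when $L(0)$ is diagonalizable on all three modules. Variables will be specialized only to positive real numbers, with the real logarithm. We have
\begin{equation}\label{scale}
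t^{L(0)}I(m,x)t^{-L(0)}=I(t^{L(0)}m,tx).
\end{equation}
We call $I$ {\em faithful} if $I(m,x)=0$ implies $m=0$. In that case $I(m,1)=0$ also implies $m=0$: such vectors form a submodule by the Jacobi identity, and (\ref{scale}) applies. The transpose and adjoint operations are natural bijections between spaces of intertwining operators ([FHL], [HLZ, Part II]). The adjoint is given by
\begin{equation}\label{adjoint}
\la I'(m,x)w_3',w_2\ra=\la w_3',I(e^{xL(1)}(e^{\pi i}x^{-2})^{L(0)}m,x^{-1})w_2\ra,
\end{equation}
and it is faithful if and only if $I$ is.

For modules $W_2,W_3$, let $E(W_2,W_3)$ be the space of lower truncated series $\Phi(x)\in\Hom(W_2,W_3)\{x\}$ which are local with respect to all $Y(a,x_1)$. Let $G(W_2,W_3)$ be the subspace on which $[L(-1),\Phi(x)]=\Phi'(x)$.

\begin{thm}[{[L1, Theorem 4.6]}]\label{li}
Both $E(W_2,W_3)$ and $G(W_2,W_3)$ are weak modules under
\[
a_n\circ\Phi(x)=\Res_{x_1}\bigl((x_1-x)^nY(a,x_1)\Phi(x)-(-x+x_1)^n\Phi(x)Y(a,x_1)\bigr).
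\]
The map $\Phi\otimes w\mapsto\Phi(x)w$ is a faithful intertwining operator of type $\ty{W_3}{G(W_2,W_3)}{W_2}$.
\end{thm}

Let $C_1(M)$ be the span of the vectors $a_{-1}m$ with $\wt a>0$. We say that $M$ is {\em $C_1$-cofinite} if $M/C_1(M)$ is finite-dimensional, and we then fix a graded complement $S_M$ of $C_1(M)$. Let $\CC$ be the category of $C_1$-cofinite grading-restricted generalized modules. Its objects are finitely generated. Hence their weights lie in finitely many sets $\alpha+\N$, and the Jordan blocks of $L(0)$ have bounded size.

\begin{thm}[{[H2], extending [HLZ]}]\label{huang}
The category $\CC$ is a vertex tensor category. In particular it is a braided monoidal category with unit $V$, in which morphisms $X\bx Y\to Z$ are the same as intertwining operators of type $\ty ZXY$. The associativity isomorphisms identify products with iterates: if $I_1(1\bx I_2)=I_3(I_4\bx1)$ as morphisms, then
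\[
\la w',I_1(u_1,z_1)I_2(u_2,z_2)w\ra=\la w',I_3(I_4(u_1,z_1-z_2)u_2,z_2)w\ra
\]
for $z_1>z_2>z_1-z_2$, and likewise for three operators. These products and iterates converge absolutely as multiple series in the powers of the variables and of their logarithms.
\end{thm}

The case of three operators is treated in [HLZ, Part VIII]. The form in which we use it is (\ref{triple}) below.

Finally we recall unitarity ([DL], [CKLW]). A simple unitary vertex operator algebra $V$ is $\N$-graded with $V_{(0)}=\C\one$, is self-contragredient, and is spanned by the vectors $L(-1)^kb$ with $L(1)b=0$. It carries an antilinear automorphism $\theta$. For a generalized module $M$, let $\bar M$ be the complex conjugate space with the action $a_n\bar m=\overline{(\theta a)_nm}$. A sesquilinear form on $M$, antilinear in the first variable, is {\em invariant} if it defines a homomorphism $\bar M\to M'$. The module $M$ is {\em unitary} if it has a positive definite invariant form. It is then completely reducible and has real weights. Moreover $M'\cong\bar M$ is unitary, and is $C_1$-cofinite if $M$ is.

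\section{A nuclear democracy theorem of higher level}

In this section $V$ is arbitrary, $W=W_1$ is an irreducible module of lowest weight $h$, and $W_{\le n}=\bigoplus_{k\le n}W(k)$.

\begin{de}\label{level}
A {\em field of level $n$ and type $W$} from $W_2$ to $W_3$ is a linear map $\Phi(\cdot,x):W_{\le n}\to\Hom(W_2,W_3)\{x\}$ satisfying the lower truncation condition, the $L(-1)$-bracket formula, and
\begin{multline}\label{leveln}
(x_1-x_2)^{l}Y(a,x_1)\Phi(u,x_2)-(-x_2+x_1)^{l}\Phi(u,x_2)Y(a,x_1)\\
=\sum_{j=0}^n\Phi(a_{l+j}u,x_2)\frac{1}{j!}\partial_{x_2}^j\,x_1^{-1}\delta(x_2/x_1)
\end{multline}
for homogeneous $a\in V$ and $u\in W(k)$ with $k\le n$, where $l=\wt a+k-n-1$.
\end{de}

Here $a_{l+j}u\in W(n-j)$. For $n=0$ we recover (\ref{primary}). By the Jacobi identity, an intertwining operator restricts to a field of each level.

Call a linear map $f$ from $W_{\le n}$ to a weak module {\em compatible} if $a_mf(u)=f(a_mu)$ whenever $u\in W(k)$, $k\le n$ and $k+\wt a-m-1\le n$. Multiply (\ref{leveln}) by $(x_1-x_2)^i$ with $i\ge0$. For large $i$ this gives locality. Taking residues in $x_1$ then shows that $u\mapsto\Phi(u,x)$ is a compatible map into $G(W_2,W_3)$.

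There is a universal compatible map $W_{\le n}\to M_n$. To construct it, induce $W_{\le n}$ from the Lie algebra of modes of degree $\le0$ to the Lie algebra of all modes. Then factor out the coefficients of the Jacobi identity and the compatibility relations. All relations are homogeneous, so $M_n$ is $\N$-graded and $L(0)=h+k$ on $M_n(k)$. Let $R_n$ be the kernel of the natural surjection $M_n\to W$.

\begin{lem}\label{kernel}
The weights of $R_n$ lie in $h+n+1+\N$. Moreover $R_n=0$ if and only if $n\ge d(W)$.
\end{lem}

\begin{proof}
The module $M_n$ is spanned by single modes applied to the image of $W_{\le n}$. By compatibility, this image is therefore all of $\bigoplus_{k\le n}M_n(k)$. The first assertion follows.

If $n\ge d(W)$, then $M_n\to W$ has a section. Its image contains the generators, so $R_n=0$. Conversely, suppose $R_n=0$, and let $0\to X\to E\to W\to0$ be as in the definition of $d(W)$. The map $E\to W$ is bijective in the weights $h+k$ with $k\in\Z$, $k\le n$. Its inverse on $W_{\le n}$ is compatible, and so extends to a section $W=M_n\to E$.
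\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
(a) The compatible map $u\mapsto\Phi(u,x)$ extends to a homomorphism $W=M_n\to G(W_2,W_3)$, and Theorem \ref{li} gives the intertwining operator. It is unique because $W_{\le n}$ generates $W$.

(b) The finitely generated weak modules are the grading-restricted generalized modules [Mc1, Proposition 2.11]. They form a modular, possibly nonsemisimple, finite tensor category [Mc2, Theorem 4.5]. There are finitely many irreducible modules, so for large $n$ the module $R_n$ can have no composition factor. Thus $d(W)<\infty$.

A factorizable pivotal finite tensor category over $\C$ has a simple projective object $Q$ [GR, Theorem 1.2]. Let $n<d(W)$, so that $R_n\ne0$. By rigidity the sequence
\[
0\to R_n\bx Q\to M_n\bx Q\to W\bx Q\to0
\]
is exact, its first term is nonzero, and its last term is projective [EGNO, Section 4.2]. Hence it splits, and some homomorphism from $M_n\bx Q$ to an irreducible module $W_3$ is nonzero on $R_n\bx Q$. This is an intertwining operator $I$ of type $\ty{W_3}{M_n}{Q}$, without logarithms, such that $I(R_n,x)\neq0$. Its restriction to $W_{\le n}$ is a field of level $n$. An extension of this field to $W$ would pull back to $I$, since $W_{\le n}$ generates $M_n$. This contradicts $I(R_n,x)\ne0$.
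\end{proof}

\section{Duality and the Hom functor for $C_1$-cofinite modules}

{\em In this section and the next, $V$ is a simple unitary vertex operator algebra.}

Let $\tau\in V'$ be the coefficient of $\one$. Let $\nu$ be an intertwining operator of type $\ty VNM$, with $N$ and $M$ grading-restricted. As $V'\cong V$, we have $\nu'(u,x)\tau=e^{xL(-1)}\kappa(u)$ for a homomorphism $\kappa:N\to M'$, and $\nu\mapsto\kappa$ is a natural bijection. By (\ref{adjoint}),
\begin{equation}\label{pairing}
\tau\bigl(\nu(e^{\pi iL(0)}u,1)m\bigr)=\la\kappa(e^{L(1)}u),e^{L(1)}m\ra .
\end{equation}
We call $\nu$ {\em nondegenerate} if $\kappa$ is bijective.

The next lemma is a form of Nahm's argument [N]; see also [Mi].

\begin{lem}\label{nahm}
(a) Let $X,Y\in\CC$, and let $I$ be an intertwining operator of type $\ty ZXY$ whose coefficients span the grading-restricted generalized module $Z$. Then $\dim Z/C_1(Z)\le\dim S_X\dim S_Y$.

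(b) Let $W$ and $U$ be irreducible modules with $W\in\CC$. Let $M$ be a generalized module with weights in $\alpha+\N$ which admits a faithful intertwining operator $I$ of type $\ty UMW$. Then $M$ is grading-restricted.
\end{lem}

\begin{proof}
(a) If $z'\in Z'$ annihilates $C_1(Z)$ and $\wt a>0$, then
\begin{align*}
\la z',I(a_{-1}u,1)v\ra&=\sum_{i\ge0}\la z',I(u,1)a_iv\ra,\\
\la z',I(u,1)a_{-1}v\ra&=-\sum_{i\ge0}(-1)^i\la z',I(a_iu,1)v\ra .
\end{align*}
By induction on the total weight, $z'$ is determined by the values of $\la z',I(u,1)v\ra$ on $S_X\otimes S_Y$.

(b) We first note that $W$ is spanned by the vectors $a_{-1}v$ with $a\in V$ and $v\in S_W$. Indeed, for Li's decreasing filtration, $\operatorname{gr}W$ is a module over the commutative algebra $\operatorname{gr}V$ under $a_{-1}w$, and is generated by $W/C_2(W)$ [L3]. Hence it is generated by $S_W$. The filtration is finite on each weight space, so the claim follows.

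Let $m\in M_{[\alpha+k]}$, and suppose that $\la u',I(m,1)v\ra=0$ for all $v\in S_W$ and $u'\in U'_{\le k}$. It suffices to show that $m=0$. For $a$ of weight $\Delta$, the operator $I(m,1)$ commutes with $a(y^l(y-1)^{\Delta+k})$ for all $l\in\Z$. Let $u_0'\in U'(0)$. The case $l=-1$ expresses $\la u_0',I(m,1)a_{-1}v\ra$ through the numbers $\la u_0',I(m,1)a_iv\ra$ with $i\ge0$ and the numbers $\la u',I(m,1)v\ra$ with $u'\in U'_{\le k}$. By induction on the weight, $\la u_0',I(m,1)W\ra=0$.

Now $\la u_0',a_qI(m,1)W\ra=0$ for $q\ll0$, and the same commutation relations give this for all $q$ by induction. Since $U'$ is irreducible, $I(m,1)=0$.
\end{proof}

The counting argument in the next proof comes from Etingof and Penneys [EP]. McRae [Mc2] proves rigidity for pivotal braided r-categories of moderate growth, and the proposition is a version of that result for one object. We include a proof because $\CC$ is not assumed to be closed under contragredients.

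\begin{prop}\label{rigid}
(a) If $X$ and $X'$ belong to $\CC$, then the canonical morphism $e:X'\bx X\to V$ is the evaluation of a duality in $\CC$.

(b) The evaluation of any duality in $\CC$ is nondegenerate.
\end{prop}

\begin{proof}
We suppress associators and write $XY$ for $X\bx Y$.

(a) For $Z\in\CC$, the maps $\kappa\mapsto e(1\bx\kappa)$ and $\kappa\mapsto e(\kappa\bx1)$ are bijections
\begin{equation}\label{rcat}
\Hom_V(Z,X)\cong\Hom_V(X'Z,V),\qquad\Hom_V(Z,X')\cong\Hom_V(ZX,V).
\end{equation}
Put $H_n=\Hom_V(X'^nX^n,V)$. A homomorphism $f:Z\to V$ is determined by $\tau f$, which annihilates $C_1(Z)$. By Lemma \ref{nahm}(a), $\dim H_n$ grows at most exponentially. Since $\dim H_0=1$, there is $n\ge1$ with $\dim H_n<n\dim H_{n-1}$.

Put $P=X'^{n-1}X^{n-1}$. For $1\le j\le n$, let $\sigma_j:X'^nX^{n-1}\to PX'$ braid the $j$th factor over all the factors on its right. By the choice of $n$ there is a relation
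\[
\sum_{j=b}^n(f_j\bx e)(\sigma_j\bx1_X)=0,\qquad f_j\in H_{n-1},\quad f:=f_b\ne0 .
\]
Precompose it with the automorphism $\beta$ which braids the first factor over the next $b-1$ factors. By naturality of the braiding, the term $j=b$ becomes $e(1_{X'}\bx f\bx1_X)$.

For $j>b$, the maps $\beta$ and $\sigma_j$ involve disjoint sets of factors. So the $j$th term becomes $(\tilde f_j\bx e)(1_{X'}\bx\tilde\sigma_j\bx1_X)$ for some $\tilde\sigma_j:P\to P_0X'$ and $\tilde f_j:X'P_0\to V$, where $P_0=X'^{n-2}X^{n-1}$. Write $\tilde f_j=e(1\bx k_j)$ with $k_j:P_0\to X$, and put $g=-\sum_{j>b}(k_j\bx1_{X'})\tilde\sigma_j:P\to XX'$. Then (\ref{rcat}) gives the first of the identities
\begin{equation}\label{half}
(1_X\bx e)(g\bx1_X)=f\bx1_X,\qquad(e\bx1_{X'})(1_{X'}\bx\hat g)=1_{X'}\bx\hat f .
\end{equation}
The mirror image of the argument gives the second, for some $\hat g:P\to XX'$ and some nonzero $\hat f:P\to V$. Both $f$ and $\hat f$ are onto, because $V$ is simple.

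Computing $(1\bx e\bx1)(g\bx\hat g)$ in two ways, we find $f\bx\hat g=g\bx\hat f$. In terms of intertwining operators,
\[
Y(f(p),x)\hat g(q)=e^{xL(-1)}Y(\hat f(q),-x)g(p)\qquad(p,q\in P).
\]
Choosing $q$ with $\hat f(q)=\one$, we see that $\ker f\subset\ker g$. Thus $g=\iota f$ for some $\iota:V\to XX'$. Similarly $\hat g=\hat\iota\hat f$, and the displayed identity gives $\iota=\hat\iota$. As $f\bx1$ and $1\bx\hat f$ are onto, (\ref{half}) yields both duality identities for $(e,\iota)$.

(b) Let $e:YX\to V$ and $\iota:V\to XY$ be a duality, and suppose that $e(u,x)=0$ for some $u\in Y$. Let $\zeta$ be the intertwining operator of type $\ty{Y}{Y}{\,XY}$ given by $e\bx1_Y$. By Theorem \ref{huang}, $\zeta(u,x)$ annihilates the coefficients of the canonical intertwining operator of type $\ty{XY}{X}{Y}$, and these span $XY$. But $\zeta(u,x)\iota(\one)=e^{xL(-1)}u$, so $u=0$. The same argument with $1_X\bx e$ shows that $e(\cdot,x)v=0$ implies $v=0$. Hence $Y\to X'$ is bijective.
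\end{proof}

\begin{prop}\label{hom}
Let $W$ and $U$ be irreducible unitary $C_1$-cofinite modules. Put $B(W,U)=U\bx W'$, and let $F=1_U\bx e$ be the resulting intertwining operator of type $\ty{U}{B(W,U)}{W}$.

(a) For every grading-restricted generalized module $Z$, each intertwining operator of type $\ty UZW$ equals $F(\kappa\,\cdot,x)$ for a unique homomorphism $\kappa:Z\to B(W,U)$. In particular $F$ is faithful.

(b) Let $B=B(W,W)$. There are a vector $1_B$ of weight $0$ with $F(1_B,x)=\mathrm{id}_W$, a morphism $\mu:B\bx B\to B$ with $F(1\bx F)=F(\mu\bx1)$, and a homomorphism $\epsilon:B\to V$ such that $\epsilon\mu$ is nondegenerate.
\end{prop}

\begin{proof}
(a) Intertwining operators of type $\ty UZW$ correspond naturally to those of type $\ty{Z'}{W}{U'}$. By Lemma \ref{nahm}(a) these correspond to homomorphisms $W\bx U'\to Z'$. So the functor in question is represented by $(W\bx U')'$. A tensor product of objects with duals has a dual, so $(W\bx U')'\in\CC$ by Proposition \ref{rigid}. On $\CC$ the same functor is represented by $(B(W,U),F)$, by duality. The two universal pairs are therefore isomorphic. Applying uniqueness to the kernel of $F$ shows that $F$ is faithful.

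(b) Take $1_B=\iota(\one)$ and $\mu=1_W\bx e\bx1_{W'}$. Let $\epsilon$ be the braiding $W\bx W'\to W'\bx W$ followed by $e$. Then $\epsilon$ is again an evaluation, so $\epsilon\mu$ is the evaluation of a duality between $B$ and $B$. Now apply Proposition \ref{rigid}(b).
\end{proof}

By Theorem \ref{huang}, for $z_1>z_2>z_3>z_1-z_3$ we have the following equality of absolutely convergent matrix coefficients:
\begin{equation}\label{triple}
F(b_1,z_1)F(b_2,z_2)F(b_3,z_3)=F\bigl(\mu(b_1,z_1-z_3)\mu(b_2,z_2-z_3)b_3,z_3\bigr).
\end{equation}

\section{Positivity and the nuclear democracy theorem}

Throughout this section $W$ is an irreducible unitary $C_1$-cofinite module, and $B$, $F$, $\mu$, $\epsilon$ are as in Proposition \ref{hom}(b).

Let $U$ be an irreducible unitary module, $M$ a grading-restricted generalized module, and $I$ an intertwining operator of type $\ty UMW$. The complex conjugate of $I$ has type $\ty{U'}{\bar M}{W'}$, so it is the adjoint of an operator $I^\dagger$ of type $\ty{W}{\bar M}{U}$. Explicitly,
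\begin{equation}\label{dagger}
(I(m,r)w,v)=\bigl(w,I^\dagger(e^{rL(1)}(e^{\pi i}r^{-2})^{L(0)}\bar m,r^{-1})v\bigr)\qquad(r>0).
\end{equation}
An {\em operator product} for $I$ is an intertwining operator $\nu$ of type $\ty{B}{\bar M}{M}$ such that
\begin{equation}\label{ope}
(w',I^\dagger(u,z_1)I(m,z_2)w)=(w',F(\nu(u,z_1-z_2)m,z_2)w),
\end{equation}
with both sides absolutely convergent, whenever $z_1>z_2>0$ and $z_1/z_2$ is close to $1$.

Suppose that $\nu$ exists. For $r<1$ close to $1$, put
\[
t=r^{-1}-r,\qquad s=t/r,\qquad\xi_r(m,w)=I(t^{L(0)}m,r)w .
\]
All limits below are taken as $r\to1^-$, so that $s,t\to0^+$ and $s/t\to1$. Put also
\[
m_r=e^{rtL(1)}(e^{\pi i}r^{-2})^{L(0)}\bar m,\qquad m^*=e^{\pi iL(0)}\bar m .
\]
Then $m_r\to m^*$ inside a finite-dimensional subspace of $\bar M$. By (\ref{dagger}), the formal adjoint of $I(t^{L(0)}m,r)$ is $I^\dagger(t^{L(0)}m_r,r^{-1})$. Hence $\xi_r(m,w)$ lies in the Hilbert space completion of $U$. For homogeneous $w$ and $w'$, (\ref{ope}) and (\ref{scale}) give
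\begin{equation}\label{basic}
\bigl(\xi_r(m',w'),\xi_r(m,w)\bigr)=r^{\wt w'-\wt w}\sum_\lambda\bigl(w',F(s^{L(0)}\pi_\lambda\nu(m'_r,1)m,1)w\bigr).
\end{equation}
Thus the behaviour of the left side as $r\to1$ is governed by the action of $L(0)$ on $B$.

This applies to $I=F$. By Proposition \ref{hom}(a) we have $F^\dagger=F(J\,\cdot,x)$ for a homomorphism $J:\bar B\to B$. It is injective because $F^\dagger$ is faithful. So $\dim B_{[\bar\lambda]}\le\dim B_{[\lambda]}$ for all $\lambda$, and $J$ is bijective. By Theorem \ref{huang}, $\mu(J\,\cdot,x)$ is an operator product for $F$.

\begin{prop}\label{gap}
We have $B_{[0]}=\C1_B$, and every other weight of $B$ has positive real part.
\end{prop}

\begin{proof}
Let $\alpha\le0$ be the least real part of a weight of $B$, and put $B^\alpha=\bigoplus_{\operatorname{Re}\lambda=\alpha}B_{[\lambda]}$. Let $N$ be the nilpotent part of $L(0)$, and let $d$ be maximal with $N^dB^\alpha\ne0$. Put $\rho=s^\alpha|\log s|^d$. By (\ref{basic}),
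\begin{equation}\label{bound}
\|\xi_r(b,w)\|^2=O(\rho)\qquad(b\in B,\ w\in W).
\end{equation}
Choose $b\in B_{[\lambda]}\subset B^\alpha$ with $N^db\ne0$. As $F$ is faithful, there are homogeneous $w,w'$ with $(w',F(N^db,1)w)\neq0$. Then
\[
|(w',\xi_r(b,w))|=r^{\wt w'-\wt w}\,|(w',F(s^{L(0)}b,1)w)|
\]
is asymptotic to a positive multiple of $\rho$. The Cauchy--Schwarz inequality and (\ref{bound}) give $\rho^2=O(\rho)$. Hence $\alpha=0$ and $d=0$. In particular each family $\xi_r(b,w)$ is bounded, and $L(0)$ is diagonalizable on $B^0$.

Now let $b\in B^0$ be an eigenvector with imaginary eigenvalue $\lambda$, and let $w$ be homogeneous. We may write $F(b,x)w=\sum_{n\ge0}w_nx^{n+\gamma}$ with $w_n\in W(n)$. Since $|t^\lambda|=1$ and $\xi_r(b,w)$ is bounded, $\sum_n\|w_n\|^2<\infty$. The numbers $tnr^n$ are uniformly bounded and tend to $0$ for each $n$. By dominated convergence,
\[
\|\xi_r(L(-1)b,w)\|^2=t^2\sum_n|n+\gamma|^2\|w_n\|^2r^{2(n+\operatorname{Re}\gamma-1)}\to0 .
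\]
By the Cauchy--Schwarz inequality, $(\xi_r(b',w'),\xi_r(L(-1)b,w))\to0$ for all $b'\in B$ and $w'\in W$. Then (\ref{basic}) shows that the finite sum
\[
\sum_{\operatorname{Re}\sigma=0}s^\sigma\bigl(w',F(\pi_\sigma\mu(Jb'^*,1)L(-1)b,1)w\bigr)
\]
tends to $0$. A trigonometric sum in $\log s$ which tends to $0$ has zero coefficients. As $F$ is faithful, $\pi_0\mu(Jb'^*,1)L(-1)b=0$ for all $b'$.

Since $J$ is onto and $\epsilon\mu$ is nondegenerate, (\ref{pairing}) gives $L(-1)b=0$. So $b$ is vacuum-like, and $F(b,x)$ is a constant endomorphism of the irreducible module $W$. By Schur's lemma, $b\in\C1_B$.
\end{proof}

The map $\epsilon$ is onto and preserves weights, so we may normalize it by $\epsilon(1_B)=\one$. Let $I$ be any intertwining operator as above with an operator product $\nu$. Let $h$ be the invariant sesquilinear form on $M$ given by the homomorphism $\bar M\to M'$ attached to $\epsilon\nu$. Proposition \ref{gap}, (\ref{basic}) and (\ref{pairing}) give
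\begin{equation}\label{limit}
\bigl(\xi_r(m',w'),\xi_r(m,w)\bigr)\to h(e^{L(1)}m',e^{L(1)}m)\,(w',w).
\end{equation}
Since $e^{L(1)}$ is bijective on $M$, {\em the form $h$ is positive semidefinite.} For $I=F$ it is also nondegenerate. Therefore {\em $B$ is a unitary module.}

The next lemma will supply nondegeneracy for general $M$.

\begin{lem}\label{positive}
Let $p\in B$ have weight $\lambda>0$. If $(w,F(p,1)w)\ge0$ for all $w\in W$, then $p=0$.
\end{lem}

\begin{proof}
The form $q(w',w)=(w',F(p,1)w)$ is positive semidefinite. Fix $b\in B$ and a homogeneous unit vector $w$, and put $\xi=\xi_r(b,w)$. The series
\begin{align*}
q(\xi,w)&=\bigl(w,F(t^{L(0)}Jb_r,r^{-1})F(p,1)w\bigr),\\
q(\xi,\xi)&=\bigl(w,F(t^{L(0)}Jb_r,r^{-1})F(p,1)F(t^{L(0)}b,r)w\bigr)
\end{align*}
converge absolutely. We apply the Cauchy--Schwarz inequality to the finite truncations of $\xi$ and pass to the limit. This gives
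\begin{equation}\label{cs}
|t^\lambda q(\xi,w)|^2\le t^\lambda q(w,w)\cdot t^\lambda q(\xi,\xi).
\end{equation}
Put $\eta=(1-r)/t=r/(1+r)$, so that $\eta\to\frac12$. By (\ref{triple}) and (\ref{scale}),
\[
t^\lambda q(\xi,\xi)=\bigl(w,F(s^{L(0)}\mu(Jb_r,1)\mu(p,\eta)b,1)w\bigr).
\]
For each vector in the finite-dimensional space containing the $Jb_r$, this is an absolutely convergent double series in $s$ and $\eta$ with nonnegative powers of $s$. So it stays bounded, and the right side of (\ref{cs}) tends to $0$. On the other hand,
\[
t^\lambda q(\xi,w)=\bigl(w,F(t^{L(0)}\mu(Jb_r,1-\eta)p,1)w\bigr)\to\tau\bigl(\epsilon\mu(Jb^*,\tfrac12)p\bigr).
\]
This limit therefore vanishes for all $b$. Since $\epsilon\mu$ is nondegenerate, $p=0$.
\end{proof}

It remains to construct operator products when $M$ and $U$ need not belong to $\CC$. We adapt the method of differential equations of [H1] and [HLZ], using only the cofiniteness of $W$ and $W'$.

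\begin{prop}\label{exist}
Let $U$ be an irreducible unitary module and $M$ a module with weights in $\alpha+\N$. Then every intertwining operator $I$ of type $\ty UMW$ has an operator product.
\end{prop}

\begin{proof}
We write $\deg$ for the $\N$-gradings of $M$, $\bar M$, $W$ and $W'$. Below, $a\in V$ has weight $\Delta\ge1$. The space $C_1(W')$ is spanned by the images of the transposes of the modes $a_{2\Delta-1}$. Indeed, if $a=L(-1)^kb$ with $L(1)b=0$, this transpose is a nonzero multiple of $b_{-1-k}$, and so is $a_{-1}$.

Let $g(y)$ be a rational function with poles only at $0,z_1,z_2,\infty$, and let $g_z$ denote its expansion at $z$. The Jacobi identities give the Ward identity
\begin{multline}\label{ward}
a(g_\infty)I^\dagger(u,z_1)I(m,z_2)-I^\dagger(u,z_1)I(m,z_2)a(g_0)\\
=I^\dagger(a(g_{z_1})u,z_1)I(m,z_2)+I^\dagger(u,z_1)I(a(g_{z_2})m,z_2).
\end{multline}
It holds formally, with $(z_1-z_2)^{-1}$ expanded in $z_2/z_1$, and each matrix coefficient involves only finitely many modes of $a$.

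{\em Step 1: a differential equation.} Fix $K\in\N$. For homogeneous vectors with $\deg u\le K$ and $\deg m\le K$, consider the formal series
\[
f(w',u,m,w)=x^{\deg m+\deg w}\la w',I^\dagger(u,1)I(m,x)w\ra .
\]
Apply (\ref{ward}) at $(z_1,z_2)=(1,x)$ to
\[
g^\pm(y)=y^{\pm1}\bigl((y-1)(y-x)\bigr)^{\Delta-1}.
\]
Only modes $a_i$ with $i\ge\Delta-1$ act on $u$ and $m$, and these do not raise degrees. Multiply the identity for $g^+$ by $x^{\deg m+\deg w}$ and the identity for $g^-$ by $x^{\deg m+\deg w+1}$. Every monomial $x^py^q$ of $g^\pm$ has $p\ge0$ and $p+q\ge\Delta-1\pm1$. It follows that both identities become $\C[x]$-linear relations among the series $f$.

In each relation exactly one term raises $\deg w'+\deg w$ by $\Delta$, and its coefficient is $\pm1$. All other terms raise it by less. For $g^-$ this term contains $a_{-1}w$. For $g^+$ it contains the transpose of $a_{2\Delta-1}$ applied to $w'$. By induction, every $f$ is a $\C[x]$-combination of those with $w'\in S_{W'}$ and $w\in S_W$. After choosing bases, the latter form a finite vector $\mathbf f$.

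Now take $a=\omega$ and $g=y(y-1)$ in (\ref{ward}). The only term which raises $\deg u$ or $\deg m$ is the one containing $x(x-1)L(-1)m$. Hence
\[
x(1-x)\mathbf f'=A(x)\mathbf f
\]
for a polynomial matrix $A$. This system has simple poles at $0$ and $1$ and no other finite singularity. So all the series $f$ converge absolutely for $0<|x|<1$, and they have regular singular expansions at $x=1$. Using (\ref{scale}), we obtain convergent expansions, for small $z>0$,
\[
\la w',I^\dagger(u,1+z)I(m,1)w\ra=\sum_{\lambda,j}\la w',c_{\lambda,j}(u,m)w\ra z^\lambda(\log z)^j .
\]
Here $c_{\lambda,j}(u,m)$ is a linear map from $W$ to its algebraic completion. The exponents $\lambda$ lie in finitely many sets $\lambda_0+\N$, and $j$ is bounded. These sets and this bound depend on $K$, but not on $w$ or $w'$. Put
\[
\OO(u,z)m=\sum_{\lambda,j}c_{\lambda,j}(u,m)z^\lambda(\log z)^j .
\]

{\em Step 2: $\OO$ is an intertwining operator.} Let $D$ be the space of linear maps $c$ from $W$ to its completion such that, for each $a$, we have $(y-1)^k[Y(a,y),c]=0$ for some $k$. The series $x^{n+L(0)}cx^{-L(0)}$ with $c\in D$ and $n\in\Z$ span a submodule of $E(W,W)$. Setting $x=1$ and using Theorem \ref{li}, we see that $D$ is a weak module under
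\[
a_n\cdot c=a(g_\infty)c-c\,a(g_0),\qquad g=(y-1)^n .
\]
In (\ref{ward}) at $(z_1,z_2)=(1+z,1)$, take $g=y^l(y-1)^k(y-1-z)^k$ with $l\in\Z$ and $k$ large. The right side vanishes. Comparing coefficients and using induction on $\lambda$ in each set $\lambda_0+\N$, we find that $c_{\lambda,j}(u,m)\in D$.

Next take $g=(y-1)^p(y-1-z)^q$ with $p,q\in\Z$, and expand in $z$. We obtain
\begin{multline}\label{jacobi}
\sum_{i\ge0}\binom qi(-z)^ia_{p+q-i}\cdot\OO(u,z)m\\
=\sum_{i\ge0}\binom piz^{p-i}\OO(a_{q+i}u,z)m+\sum_{i\ge0}\binom qi(-z)^{q-i}\OO(u,z)a_{p+i}m .
\end{multline}
This is the Jacobi identity, and the $L(-1)$-derivative property is inherited from $I^\dagger$. So $\OO$ is an intertwining operator. Its coefficients span a generalized submodule $Z$ of $D$, in which $c_{\lambda,j}(u,m)$ has generalized weight $\lambda+\wt u+\wt m$.

{\em Step 3: $Z$ is grading-restricted.} Among the nonzero coefficients with $\deg u,\deg m\le K$, choose one, $c=c_{\lambda,j}(u,m)$, whose weight has least real part. In (\ref{jacobi}) take $q=\Delta-1$ and $p\ge\Delta$, and extract the coefficient of $z^\lambda(\log z)^j$. By minimality, all terms vanish except $a_{p+q}\cdot c$. Thus $a_n\cdot c=0$ for $n\ge2\Delta-1$.

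Consequently $c$ commutes with $a(y^l(y-1)^{2\Delta-1})$ for all $l\in\Z$. The cases $l=-1$ and $l=0$, with the induction of Step 1, show that any map with this property is determined by its matrix coefficients on $S_{W'}\otimes S_W$. So $c$ lies in a finite-dimensional space independent of $K$, and its weight lies in a finite set independent of $K$. The real parts of the weights of $Z$ are therefore bounded below.

By the usual correspondence between intertwining maps and operators [HLZ, Part III], $c\mapsto x^{L(0)}(x^{-L(0)}\cdot c)x^{-L(0)}$ is an intertwining operator of type $\ty WZW$, and it is clearly faithful. Lemma \ref{nahm}(b), applied to each class of weights modulo $\Z$, shows that $Z$ is grading-restricted. Proposition \ref{hom}(a) now gives $\kappa:Z\to B$ with $c=F(\kappa(c),1)$. Then $\nu=\kappa\OO$ satisfies (\ref{ope}) for $z_2=1$, and hence in general by (\ref{scale}).
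\end{proof}

\begin{thm}\label{unitary}
Let $W$ and $U$ be irreducible unitary modules with $W$ $C_1$-cofinite, and let $I$ be a faithful intertwining operator of type $\ty UMW$. Assume either that $M$ is a weak module on which $L(0)$ is diagonalizable with eigenvalues in some $\alpha+\N$, or that $M,U\in\CC$. Then $M$ is a unitary module.
\end{thm}

\begin{proof}
In the first case $M$ is a module by Lemma \ref{nahm}(b), and $I$ has an operator product $\nu$ by Proposition \ref{exist}. In the second case Proposition \ref{hom}(a) gives a morphism $\nu$ with $I^\dagger(1\bx I)=F(\nu\bx1)$, and this is an operator product by Theorem \ref{huang}. In both cases (\ref{limit}) gives a positive semidefinite invariant form $h$ on $M$. Its radical $R$ is a submodule, and we must show that $R=0$.

Suppose that $R\ne0$. Since $I$ is faithful, (\ref{basic}) shows that $\nu$ is nonzero on $\bar R\otimes R$. Let $\lambda$ be the least weight of $B$ such that $\pi_\lambda\nu(u,1)m\ne0$ for some $u\in\bar R$ and $m\in R$. The operator $\epsilon\nu$ vanishes on $\bar R\otimes R$, so $\lambda>0$ by Proposition \ref{gap}. For $m\in R$ put $p_m=\pi_\lambda\nu(m^*,1)m$. By (\ref{basic}) and the choice of $\lambda$,
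\[
0\le s^{-\lambda}\|\xi_r(m,w)\|^2\to(w,F(p_m,1)w)\qquad(w\in W).
\]
Lemma \ref{positive} gives $p_m=0$ for all $m\in R$. By polarization, $\pi_\lambda\nu(m'^*,1)m=0$ for all $m,m'\in R$. This contradicts the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be a nonzero primary field. As in Section 3, it defines a homomorphism $f:M_0\to G(W_2,W_3)$, where $M_0$ is the universal module generated by $W_1(0)$. Its image $M$ carries a faithful intertwining operator of type $\ty{W_3}{M}{W_2}$. If $W_2$ is $C_1$-cofinite, we apply Theorem \ref{unitary} to this operator. If $W_3$ is $C_1$-cofinite, we apply it to the adjoint, which has type $\ty{W_2'}{M}{W_3'}$. In either case $M$ is unitary.

By Lemma \ref{kernel}, the weights of $f(R_0)$ exceed the lowest weight of $W_1$. So the orthogonal complement of $f(R_0)$ is a submodule containing the generators of $M$. Hence $f(R_0)=0$, and $f$ induces an isomorphism $W_1\to M$. This gives the extension of $\Phi$ and the unitarity of $W_1$. The extension is unique because $W_1(0)$ generates $W_1$.
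\end{proof}

\begin{coro}\label{tensor}
The unitary $C_1$-cofinite modules of a simple unitary vertex operator algebra form a semisimple rigid braided tensor subcategory of $\CC$.
\end{coro}

\begin{proof}
Such modules are finite direct sums of irreducible ones. For irreducible $X$ and $Y$, the module $X\bx Y=B(Y',X)$ is unitary by Proposition \ref{hom}(a) and Theorem \ref{unitary}. Rigidity follows from Proposition \ref{rigid}(a).
\end{proof}

\section{Appendix}

We give two examples concerning the hypotheses of Theorem \ref{main}. In both, $V=L(c,0)$ is a Virasoro vertex operator algebra with $c\ge1$, which is simple and unitary. A primary field of type $L(c,k)$ is then the same as a lower truncated series with
\[
[L(n),\Phi(x)]=x^n\Bigl((n+1)k+x\frac d{dx}\Bigr)\Phi(x)\qquad(n\in\Z);
\]
see [L1, Section 4].

\begin{exa}[Cofiniteness cannot be omitted]
Let $c=1$, and let $\lambda$ be real with $\sqrt2\lambda\notin\Z$. The Heisenberg Fock modules of charges $\lambda$ and $\lambda+\sqrt2$ are irreducible unitary $V$-modules. The usual vertex operator $\Psi(x)$ between them has weight $1$, so $[L(n),\Psi(x)]=\frac d{dx}(x^{n+1}\Psi(x))$. It involves no integral powers of $x$. Its termwise antiderivative $\Phi(x)$ therefore satisfies $[L(n),\Phi(x)]=x^{n+1}\Phi'(x)$, and is a primary field of type $V$. It does not extend, because $L(-1)\one=0$ while $\Phi'(x)\ne0$.
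\end{exa}

\begin{exa}[Unitarity of the modules cannot be omitted]
Let $c=28$, and let $M$ be the Verma module generated by a vector $v$ of weight $-\frac78$. Its maximal proper submodule is generated by the singular vector $\chi=(L(-1)^2+\frac12L(-2))v$ [FF]. In particular $L(28,-\frac78)$ is $C_1$-cofinite.

For every $k$ there is a unique primary field $\Phi$ of weight $k$ from $M$ to $M'$ with $\la\Phi(x)v,v\ra=x^{-k}$. The commutation relations give
\[
\la\Phi(1)\chi,v\ra=\la\Phi(1)v,\chi\ra=k(k+1)+k=k(k+2).
\]
For $k=-2$, the field thus descends to a primary field of type $L(28,-2)$ from $L(28,-\frac78)$ to itself. The lowest weight vector of $L(28,-2)$ is annihilated by $L(-1)^2+2L(-2)$. However,
\[
\bigl\la\bigl((L(-1)^2+2L(-2))\circ\Phi\bigr)(1)v,v\bigr\ra=k(k+1)+2\Bigl(k-\frac78\Bigr)=-\frac{15}4 .
\]
So $\Phi$ does not extend.
\end{exa}

\end{document}
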